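\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[ruled]{algorithm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\nxt}{next}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Proportionally Fair Clustering on Euclidean Spaces\\ with Arbitrary Candidate Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A choice of $k$ centers for $n$ agents is $\rho$-proportional if no $n/k$ agents can all reduce their distance by a factor greater than $\rho$ by moving to a common candidate center. Chen, Fain, Lyu, and Munagala introduced this notion in 2019 and showed that their Greedy Capture algorithm achieves $\rho = 1+\sqrt{2}$ in every metric. Better factors are known when the candidate set is rich, for example when it is all of $\R^d$. For an arbitrary candidate set, $1+\sqrt2$ has remained the best bound even in Euclidean spaces, and even for existence.

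In this paper, we prove that there is an absolute constant $\eps>0$ such that every Euclidean instance, in any dimension and with any finite candidate set, has a $(1+\sqrt2-\eps)$-proportional solution. We find it in deterministic polynomial time. The guarantee also holds for the smaller Droop quota, and it extends to all uniformly convex normed spaces, including $\ell_p$ for $1<p<\infty$. We also show that no factor below $(1+\sqrt5)/2$ is achievable in the Euclidean plane.
\end{abstract}

\section{Introduction}

Proportionally fair clustering, introduced by Chen, Fain, Lyu, and Munagala~\cite{chen19}, is a basic model of group fairness in clustering and facility location. An instance has a metric $d$, a set $\calN$ of $n$ agents (several of whom may share a location), a finite set $\calM$ of candidate centers, and an integer $k\ge1$. A solution is a set $X\subseteq\calM$ of at most $k$ centers. For $\rho\ge1$, it is called {\em $\rho$-proportional}, or said to lie in the {\em $\rho$-core}, if for every $y\in\calM$ and every $S\subseteq\calN$ with $|S|\ge n/k$, some $i\in S$ satisfies
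\[ \min_{x\in X} d(i,x)\le\rho\cdot d(i,y). \]
A stronger requirement, the {\em Droop quota}, imposes the same condition on every $S$ with $|S|>n/(k+1)$; see~\cite{kp25}.

Chen et al.\ proved that Greedy Capture always returns a $(1+\sqrt2)$-proportional solution and that no factor below $2$ is possible in general metrics. The lower bound was recently raised to $2.1508$ by Cookson, Deltl, and Oh~\cite{cdo26a}. Rules and axioms from multiwinner voting also give $1+\sqrt2\approx2.414$~\cite{aziz23,kp24}. Whether this upper bound can be improved has been open since the model was introduced.

Smaller factors are known under assumptions on where centers may be placed. Micha and Shah~\cite{ms20} showed that Greedy Capture achieves $2$ in Euclidean spaces when $\calM$ is all of $\R^d$, and gave a lower bound of $2/\sqrt3$ for that setting. Cookson, Deltl, and Oh~\cite{cdo26b} obtained the factor $2$ when the agents' own locations are available as centers.

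These results do not cover the usual facility location setting, in which the space is Euclidean but only some prescribed sites can be opened. Formally, a {\em Euclidean instance} is one where the agents and the candidates are arbitrary points of $(\R^d,\norm{\cdot}_2)$ and the dimension is part of the input. Here Greedy Capture gains nothing from the geometry, since the tight example of~\cite{chen19} can be placed on a line.\footnote{Take two distant copies of the following, with $k=3$: agents at $-1$, $1$, $1+\sqrt2+\sigma$ and candidates at $0$, $\sqrt2$. Greedy Capture opens only $0$ in each copy. By moving to $\sqrt2$, the last two agents gain factors that tend to $1+\sqrt2$ as $\sigma\downarrow0$.} To our knowledge, no factor below $1+\sqrt2$ was known to be attainable for all Euclidean instances, regardless of running time.

Our main result shows that $1+\sqrt2$ is not the right answer for Euclidean instances. The improvement is very small and we have not optimized it, but it is independent of $n$, $k$, and the dimension.

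\begin{theorem}\label{thm:euclid}
There is a deterministic polynomial-time algorithm that computes a $(1+\sqrt2-\eps)$-proportional solution for every Euclidean instance, where $\eps=10^{-42}$. The guarantee holds under the Droop quota.
\end{theorem}

The only geometric fact we use is that a nearly tight triangle inequality forces two vectors to be nearly parallel. The same proof therefore applies to other norms.

\begin{theorem}\label{thm:convex}
For every uniformly convex normed space $V$ there is $\eps>0$, depending only on the modulus of convexity of $V$, such that every instance in $V$ has a $(1+\sqrt2-\eps)$-proportional solution under the Droop quota. It can be found with polynomially many arithmetic operations and comparisons on the distances. In particular, for $\ell_p^d$ with $1<p<\infty$, the constant $\eps$ depends only on $p$.
\end{theorem}

Finally, a Euclidean version of the lower bound construction of~\cite{chen19} limits how far Theorem~\ref{thm:euclid} can be improved.

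\begin{theorem}\label{thm:lower}
There is an instance in the Euclidean plane that has no $\rho$-proportional solution for any $\rho<(1+\sqrt5)/2$.
\end{theorem}

\section{High-level Plan}
\label{sec:plan}

We first restate the analysis of~\cite{chen19} in a form that shows where it breaks below $1+\sqrt2$. We identify agents with their locations and write
\[ \lambda=1+\sqrt2,\qquad a=1/\lambda=\sqrt2-1,\qquad \rho=\lambda-\eps,\qquad \kappa=1+\eps,\qquad q=\Big\lfloor\frac{n}{k+1}\Big\rfloor+1. \]

\begin{definition}
A \textbf{demand} is a pair $A=(y_A,S_A)$ consisting of a center $y_A\in\calM$ and a coalition $S_A\subseteq\calN$ of exactly $q$ agents. Its \textbf{radius} is $r_A=\max_{i\in S_A}\norm{i-y_A}$, and its \textbf{tip} $f_A$ is a fixed agent attaining this maximum. A point $x$ \textbf{serves} $A$ if $\norm{i-x}\le\rho\norm{i-y_A}$ for some $i\in S_A$.
\end{definition}

Our algorithm {\em opens} demands and outputs their centers. At any moment, a demand is {\em live} if no opened center serves it, and {\em free} if its coalition is disjoint from all opened coalitions. We will keep the opened coalitions pairwise disjoint, so at most $n/q<k+1$ demands are opened. Once no demand is live, the output is $\rho$-proportional under the Droop quota. The obstacle is a demand that is live but no longer free.

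\begin{definition}
A demand $B$ is a \textbf{successor} of $A$, written $A\to B$, if $S_A\cap S_B\neq\emptyset$ and $y_A$ does not serve $B$.
\end{definition}

\begin{lemma}[cf.~\cite{chen19}]\label{lem:growth}
If $A\to B$, then $r_B<\frac{\rho+1}{\rho(\rho-1)}\,r_A\le\kappa r_A$.
\end{lemma}
\begin{proof}
Let $i\in S_A\cap S_B$. Since $y_A$ does not serve $B$, we have $\rho\norm{i-y_B}<\norm{i-y_A}\le r_A$ and
\begin{equation}\label{eq:threehop}
\rho r_B<\norm{f_B-y_A}\le\norm{f_B-y_B}+\norm{y_B-i}+\norm{i-y_A}\le r_B+r_A/\rho+r_A .
\end{equation}
This gives the first inequality. For the second, $\frac{\rho+1}{\rho(\rho-1)}-1=\frac{2-(\rho-1)^2}{\rho(\rho-1)}\le\frac{2\sqrt2\,\eps}{3}\le\eps$.
\end{proof}

\paragraph{The greedy analysis of~\cite{chen19}.}
Suppose that $\eps=0$ and that we always open a live demand of minimum radius. Successors have strictly smaller radii, so an opened demand has no live successor. Hence every live demand is free, and we obtain a $\lambda$-proportional solution.

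For $\eps>0$, a successor can be slightly larger than its predecessor. For instance, let $A_m$ be the demand on the real line with center $m\sqrt2$ and with agents at the two points $m\sqrt2-a$ and $m\sqrt2+1$. All radii equal $1$, the tip of $A_m$ is the near agent of $A_{m+1}$, and
\[ \cdots\to A_0\to A_1\to A_2\to A_3\to\cdots. \]
Such a chain can bend slowly and close into a cycle. Its radii can also grow slowly through many scales, so we cannot simply process it from its far end.

\paragraph{Using the geometry.}
In this example, a successor of $A_0$ is served by the center of $A_2$, and the coalitions of $A_0$ and $A_2$ are disjoint. So we may open $A_0$ as long as we keep $A_2$ available as a {\em reserve}. The center of $A_3$ serves $A_1$ as well, and this second option lets us repair parity when a chain ends.

In a general metric, $A_0$ could have many unrelated successors, each needing its own reserve. In a Euclidean space the example is essentially the only possibility. If $A\to B$ and the two radii nearly agree, then~\eqref{eq:threehop} is nearly tight, so $y_A$, $i$, $y_B$, $f_B$ are nearly collinear. All successors of $B$ of about the same radius must then continue along this line, and one reserve protects them all.

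Other chains may want the agents of a reserve. This is usually harmless, because a center that takes one of these agents is close enough to serve the protected demands itself. The exception is a center that approaches along the same line from the opposite side. When two chains meet in this way, we open one demand from each, so that each of the two centers serves the successors of the other demand. Both chains then end.

Two ingredients have precedents. Lee and Shin~\cite{ls25} use the near-collinearity forced by an almost tight three-hop triangle inequality to improve on a greedy choice of centers in Euclidean facility location. Covering a digraph within two steps by an independent set is the idea behind the quasi-kernels of Chv\'atal and Lov\'asz~\cite{cl74}.

Section~\ref{sec:geom} proves the geometric statements at a single scale. Section~\ref{sec:algo} gives the algorithm and shows that each round involves only one scale. Section~\ref{sec:main} deduces Theorems~\ref{thm:euclid} and~\ref{thm:convex}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

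\section{Finding Straight Chains via Geometry}
\label{sec:geom}

In this section, we describe chains of demands whose radii are all close to $1$, and the way two such chains can collide. For $x\ne0$, let $\dir(x)=x/\norm{x}$. The {\em defect} of two vectors $x,z$ is $\norm{x}+\norm{z}-\norm{x+z}$.

\begin{definition}\label{def:modulus}
A function $s:(0,1]\to(0,1]$ with $s(\gamma)\le\gamma$ is a \textbf{straightness modulus} of a normed space if any two vectors $x,z$ of norm at least $0.4$ and defect at most $s(\gamma)$ satisfy $\norm{\dir(x)-\dir(z)}\le\gamma$.
\end{definition}

Lemma~\ref{lem:modulus} shows that $s(\gamma)=\gamma^2/10$ works in every Euclidean space. Until then, fix any normed space with a straightness modulus $s$, and set
\begin{equation}\label{eq:params}
\theta=\frac1{100},\quad \eta=\frac{s(\theta)}{100},\quad \delta=\frac{s(\eta)}{100},\quad \eta_0=\frac{\delta}{100},\quad \delta_0=\frac{s(\eta_0)}{100},\quad \eps=\frac{\delta_0}{10}.
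\end{equation}

\begin{definition}
A demand $A$ is \textbf{unit} if $1-\delta\le r_A\le1+\delta$. Its \textbf{direction} is then $e_A=\dir(f_A-y_A)$, and its \textbf{target} is $\tau_A=y_A+\lambda e_A$. A unit demand is \textbf{thin} if it is a successor of some unit demand.
\end{definition}

In the example of Section~\ref{sec:plan}, the target of $A_m$ is the tip of $A_{m+1}$. The next definition describes two thin demands that point at each other and have nearly the same tip.

\begin{definition}
Two thin demands $E$ and $Z$ \textbf{face each other} if
\[ \norm{e_E+e_Z}\le5\theta,\qquad \norm{y_Z-y_E-2e_E}\le6\theta,\qquad \norm{y_E-y_Z-2e_Z}\le6\theta. \]
\end{definition}

The main result of this section has two parts. The first says that a thin demand can harm a reserve only by facing it. The second says how to end two chains that face each other.

\begin{theorem}\label{thm:geom}
\leavevmode
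\begin{enumerate}[(i)]
\item Let $A$ be thin, let $B,R,P$ be unit, and suppose that $A\to B\to R$ and $A\to P$. If $E$ is thin, $S_E\cap S_R\ne\emptyset$, and $y_E$ does not serve $P$, then $E$ and $R$ face each other.
\item Let $F,E,Z$ be thin, and suppose that $F\to E$ and that $E$ and $Z$ face each other. Then $S_F\cap S_Z=\emptyset$, the point $y_Z$ serves every unit successor of $F$, and $y_F$ serves every unit successor of $Z$.
\end{enumerate}
\end{theorem}

\subsection{Geometric Arguments}

The next two lemmas use only the relations $\eta\le10^{-4}$ and $10\eps\le\delta\le s(\eta)/100$. They therefore remain true with $(\delta_0,\eta_0)$ in place of $(\delta,\eta)$, both in their statements and in the definition of a unit demand. We will use this version once, in Lemma~\ref{lem:start}.

\begin{lemma}\label{lem:arc}
Let $A\to B$ with $A$ and $B$ unit.
\begin{enumerate}[(a)]
\item $\norm{y_B-y_A-\sqrt2\,e_B}\le2\eta$.
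\item Every $i\in S_A\cap S_B$ satisfies $\norm{i-y_A}\ge1-2\delta$ and $\norm{\dir(i-y_A)-e_B}\le2\eta$.
\item Let $0\le\sigma\le1/2$ and $3\delta+2\sigma\le s(\gamma)$. Every $j\in S_B$ with $\norm{j-y_B}\ge1-\sigma$ satisfies $\norm{\dir(j-y_B)-e_B}\le\gamma+\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i\in S_A\cap S_B$. Let $L=\norm{y_B-y_A}$, $\alpha=\norm{i-y_A}$, and $\beta=\norm{y_B-i}$. Since $y_A$ does not serve $B$, we have $\rho r_B<r_B+L$ and $\rho\beta<\alpha\le1+\delta$. As $1+1/\rho\le\sqrt2+\eps$, it follows that
\begin{equation}\label{eq:length}
\sqrt2-2\delta\le(\rho-1)(1-\delta)<L\le\alpha+\beta\le(\sqrt2+\eps)\alpha\le\sqrt2+2\delta .
\end{equation}
In particular, $\alpha\ge1-2\delta$ and $0.4\le\beta\le0.5$. Let $e=\dir(y_B-y_A)$.

Take $j$ as in (c) and let $b=\norm{j-y_B}$. Since $\norm{j-y_A}>\rho b$, the defect of $y_B-y_A$ and $j-y_B$ is at most
\[ L-(\rho-1)b\le\sqrt2+2\delta-(\sqrt2-\eps)(1-\sigma)\le3\delta+2\sigma . \]
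Hence $\norm{\dir(j-y_B)-e}\le\gamma$. The case $j=f_B$, $\sigma=\delta$, $\gamma=\eta$ gives $\norm{e_B-e}\le\eta$, and (c) follows. So does (a), because $\norm{Le-\sqrt2\,e_B}\le2\delta+\sqrt2\,\eta\le2\eta$.

For (b), let $u=\dir(i-y_A)$ and $v=\dir(y_B-i)$. By~\eqref{eq:length}, the defect of $i-y_A$ and $y_B-i$ is at most $4\delta$, so $\norm{u-v}\le\eta$. From $Le=(\alpha+\beta)u+\beta(v-u)$ we get $L\norm{e-u}\le4\delta+\beta\eta\le\eta$. Since $L>1$, this gives $\norm{u-e_B}\le2\eta$.
\end{proof}

Applying Lemma~\ref{lem:arc} to consecutive steps shows that a chain can neither turn sharply nor branch after its first step.

\begin{lemma}\label{lem:chain}
Let $A$ be thin and let $P$ be a unit successor of $A$.
\begin{enumerate}[(a)]
\item $\norm{e_P-e_A}\le4\eta$, $\;\norm{y_P-y_A-\sqrt2\,e_A}\le8\eta$, and $\norm{f_P-\tau_A}\le12\eta$.
\item Every point within distance $2$ of $\tau_A$ serves $P$.
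\item If $A\to B\to R$ with $B$ and $R$ unit, then $S_A\cap S_R=\emptyset$ and $\norm{y_R-f_P}\le a+34\eta$. In particular, $y_R$ serves $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i\in S_A\cap S_P$ and $u=\dir(i-y_A)$. Lemma~\ref{lem:arc}(b) gives $\norm{i-y_A}\ge1-2\delta$ and $\norm{u-e_P}\le2\eta$. Since $A$ is itself a successor of a unit demand, Lemma~\ref{lem:arc}(c) with $\sigma=2\delta$ and $\gamma=\eta$ gives $\norm{u-e_A}\le2\eta$. Thus $\norm{e_P-e_A}\le4\eta$. By Lemma~\ref{lem:arc}(a) and $f_P=y_P+r_Pe_P$,
\[ \norm{y_P-y_A-\sqrt2\,e_A}\le2\eta+4\sqrt2\,\eta\le8\eta,\qquad \norm{f_P-\tau_A}\le2\eta+\delta+4\lambda\eta\le12\eta . \]
This proves (a). Part (b) follows from $2+12\eta\le\rho(1-\delta)$.

For (c), note that $B$ is thin. Applying (a) to $A\to B$ and to $B\to R$,
\[ \norm{y_R-y_A-2\sqrt2\,e_A}\le8\eta+8\eta+4\sqrt2\,\eta\le22\eta . \]
So $\norm{y_R-y_A}>2+2\delta$, and the two coalitions are disjoint. Since $2\sqrt2-\lambda=a$, we also have $\norm{y_R-\tau_A}\le a+22\eta$. Combining this with (a) completes the proof.
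\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
(i) Since $y_E$ does not serve $P$, Lemma~\ref{lem:chain}(c) and $\lambda-a=2$ give
\[ \norm{y_E-y_R}\ge\norm{y_E-f_P}-\norm{y_R-f_P}>\rho(1-\delta)-a-34\eta\ge2-35\eta . \]
Let $i\in S_E\cap S_R$. The vectors $i-y_R$ and $y_E-i$ have norm at most $1+\delta$ and sum to $y_E-y_R$. So both have norm at least $1-36\eta$, and their defect is at most $36\eta\le s(\theta)$. Their directions $u=\dir(i-y_R)$ and $w=\dir(y_E-i)$ therefore satisfy $\norm{u-w}\le\theta$.

Both $R$ and $E$ are thin, and $3\delta+72\eta\le s(\theta)$. Lemma~\ref{lem:arc}(c) with $\sigma=36\eta$ and $\gamma=\theta$ gives
\[ \norm{u-e_R}\le2\theta,\qquad\norm{w+e_E}\le2\theta . \]
Hence $\norm{e_E+e_R}\le5\theta$, and $u+w$ is within $5\theta$ of both $2e_R$ and $-2e_E$. Finally, $y_E-y_R$ is within $72\eta\le\theta$ of $u+w$.

(ii) Translate so that $y_E=0$, and write $e=e_E$. By Lemma~\ref{lem:arc}(a), Lemma~\ref{lem:chain}(a), and the definition of facing,
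\begin{align*}
\norm{y_F+\sqrt2\,e}&\le2\eta, & \norm{\tau_F-e}&\le2\eta+4\lambda\eta\le12\eta,\\
\norm{y_Z-2e}&\le6\theta, & \norm{\tau_Z+ae}&\le6\theta+5\lambda\theta\le19\theta .
\end{align*}
Thus $\norm{y_F-y_Z}>3$, so $S_F\cap S_Z=\emptyset$. Moreover, $\norm{y_Z-\tau_F}\le1+6\theta+12\eta<2$ and $\norm{y_F-\tau_Z}\le1+19\theta+2\eta<2$. Lemma~\ref{lem:chain}(b) gives the remaining two claims.
\end{proof}

\section{Clustering with Reserves}
\label{sec:algo}

In this section, we present the algorithm and prove the following guarantee.

\begin{theorem}\label{thm:algo}
In a normed space with a straightness modulus, and with $\eps$ as in~\eqref{eq:params}, the demands opened by Algorithm~\ref{algo:reserve} have pairwise disjoint coalitions. The algorithm stops after at most $k$ rounds, and then no demand is live.
\end{theorem}

For a demand $E$, let $\nxt(E)$ be a live successor of $E$ of minimum radius, or $\bot$ if there is none. Set $\nxt(\bot)=\bot$.

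\begin{definition}
A \textbf{record} is a tuple $\Gamma=(Q,A,B,R)$ of demands with $Q\to A\to B\to R$. We call $A$ its \textbf{owner} and $R$ its \textbf{reserve}. A demand $E$ \textbf{spoils} $\Gamma$ if $S_E\cap S_R\neq\emptyset$ and $y_E$ fails to serve some live successor of $A$. By convention, $\bot$ spoils nothing.
\end{definition}

The algorithm stores a set $\calR$ of records whose owners have been opened. Reserves are not opened demands and may overlap one another. Within a round, the words {\em live}, {\em free}, and {\em spoils} refer to the state before anything is opened in that round.

\begin{algorithm}[ht]
\caption{\textsc{reserve}: Clustering with reserves}
\label{algo:reserve}
Start with no opened demand and $\calR=\emptyset$. While some demand is live, perform the following round.
\begin{enumerate}
\item Delete from $\calR$ every record whose owner has no live successor. Let $D$ be a live demand of minimum radius, let $t=r_D$, and let $D'=\nxt(D)$.
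\item Apply the first rule that fits.
\begin{itemize}
\item[(S1)] If some $(Q,A,B,R)\in\calR$ has $A\to D$, or is spoiled by $D$ or by $D'$, set $(Q^*,E_0)=(B,R)$.
\item[(S2)] If $D'=\bot$, open $D$ and end the round.
\item[(S3)] Otherwise, set $(Q^*,E_0)=(D,D')$.
\end{itemize}
\item Let $E_1=\nxt(E_0)$, $E_2=\nxt(E_1)$, and $\Gamma^*=(Q^*,E_0,E_1,E_2)$. Apply the first rule that fits.
\begin{itemize}
\item[(O1)] If $E_1=\bot$, open $E_0$.
\item[(O2)] If $E_1$ spoils a record of $\calR$ with reserve $Z$, open $E_0$ and $Z$.
\item[(O3)] If $E_2=\bot$, open $E_1$.
\item[(O4)] If there is $\Gamma\in\calR$ with reserve $Z$ such that $E_2$ spoils $\Gamma$ or $Z$ spoils $\Gamma^*$, open $E_1$ and $Z$.
\item[(O5)] Otherwise, open $E_0$ and add $\Gamma^*$ to $\calR$.
\end{itemize}
\end{enumerate}
Return the centers of the opened demands. When several records fit a rule, choose any one.
\end{algorithm}

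The set of live demands only shrinks, so $t$ never decreases. For $\Gamma\in\calR$, let $t_\Gamma\le t$ be the value of $t$ in the round that created $\Gamma$. We prove by induction that the following hold at the start of each round, once the deletions of Step~1 are done, and also at termination.

\begin{itemize}
\item[(I1)] The opened coalitions are pairwise disjoint.
\item[(I2)] Every opened demand with a live successor owns a record of $\calR$.
\item[(I3)] The reserve of every record of $\calR$ is free.
\item[(I4)] No reserve of a record of $\calR$ spoils a record of $\calR$.
\item[(I5)] Every $\Gamma=(Q,A,B,R)\in\calR$ satisfies $t_\Gamma>0$,
\[ r_Q\le\kappa(1+\delta/2)t_\Gamma,\qquad r_A\le(1+\delta/2)t_\Gamma,\qquad r_B,r_R\ge t_\Gamma, \]
and $r_B\le r_P$ for every live successor $P$ of $A$.
\end{itemize}

They hold initially. If $t=0$, then $\calR=\emptyset$ by (I5), the demand $D$ is free by (I2), and $D$ has no successor by Lemma~\ref{lem:growth}. So (S2) opens $D$ and the invariants persist. For the rest of the section, fix a round with $t>0$ in which the invariants hold, and rescale so that $t=1$.

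\subsection{Staying at One Scale}

To apply Section~\ref{sec:geom}, we need all demands involved in the round to be unit. We begin with the stored records.

\begin{lemma}\label{lem:unit}
For $\Gamma=(Q,A,B,R)\in\calR$, the demands $Q,A,B,R$ and all their live successors are unit. In particular, $A,B,R$ are thin.
\end{lemma}
\begin{proof}
By (I5) and Lemma~\ref{lem:growth}, all these radii are at most $\kappa^3(1+\delta/2)\le1+\delta$. Live demands have radius at least $1$. Since $A$ has a live successor, $r_A>1/\kappa$, and hence $r_Q>1/\kappa^2\ge1-\delta$. Finally, (I5) gives
\[ r_B,r_R\ge t_\Gamma\ge\frac{r_A}{1+\delta/2}>\frac{1}{\kappa(1+\delta/2)}\ge1-\delta. \qedhere \]
\end{proof}

Rule (S1) may extend the same chain many times while $t$ stays fixed, and each extension may increase the radius. The next lemma shows that these increases do not accumulate. The reason is that a chain whose radii have not dropped is very straight, and then a noticeably smaller demand cannot spoil it.

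\begin{lemma}\label{lem:start}
If the round reaches Step~3, then $r_{Q^*}\le\kappa(1+\delta/2)$ and $r_{E_0}\le1+\delta/2$. Moreover, $E_0$ is thin, and so is every live successor of $E_0$ or of $E_1$.
\end{lemma}
\begin{proof}
Under (S3), we have $r_{Q^*}=1$ and $1\le r_{E_0}<\kappa$, so both bounds hold and $E_0$ is thin.

Now suppose that (S1) selects $(Q,A,B,R)$. Then $E_0=R$ is thin by Lemma~\ref{lem:unit}, and $r_{Q^*}=r_B<\kappa r_A\le\kappa(1+\delta/2)$. We bound $r_R$ in three cases.
\begin{enumerate}
\item If $A\to D$, then $r_B\le r_D=1$ by (I5), so $r_R<\kappa$.
\item If $r_R\le r_Q/\kappa$, then $r_R\le1+\delta/2$ by (I5).
\item Otherwise, $r_R>r_Q/\kappa$ and some $E\in\{D,D'\}$ spoils the record. Note that $r_E\le\kappa$. Let $P$ be a live successor of $A$ that $y_E$ does not serve. By Lemma~\ref{lem:growth} and $r_P\ge r_B$, the radii of $Q,A,B,R,P$ all lie in
\[ [\kappa^{-3}r_Q,\ \kappa^3r_Q]\subseteq[(1-\delta_0)r_Q,\ (1+\delta_0)r_Q]. \]
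Apply Lemma~\ref{lem:chain}(c) with parameters $(\delta_0,\eta_0)$ and with $r_Q$ as the unit of length. It gives $\norm{y_R-f_P}\le(a+34\eta_0)r_Q$. Since $S_E\cap S_R\ne\emptyset$,
\[ \rho(1-\delta_0)r_Q\le\rho r_P<\norm{y_E-f_P}\le r_E+(1+\delta_0)r_Q+(a+34\eta_0)r_Q . \]
As $\lambda-1-a=1$, this implies $r_E>(1-35\eta_0)r_Q$. Therefore
\[ r_R\le(1+\delta_0)r_Q<\frac{(1+\delta_0)\kappa}{1-35\eta_0}\le1+50\eta_0=1+\delta/2 . \]
\end{enumerate}
Finally, every live successor of $E_0$ or $E_1$ has radius between $1$ and $\kappa^2(1+\delta/2)\le1+\delta$. It is therefore unit, and hence thin.
\end{proof}

\subsection{Maintaining the Invariants}

We next check that following a chain never leads into an opened coalition.

\begin{lemma}\label{lem:free}
If (S1) does not apply, then $D$ is free. If the round reaches Step~3, then each of $E_0,E_1,E_2$ that differs from $\bot$ is free.
\end{lemma}
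\begin{proof}
If $S_D$ meets the coalition of an opened demand $A$, then $A\to D$ because $D$ is live. By (I2), rule (S1) then applies. This proves the first claim.

Under (S1), the demand $E_0$ is free by (I3). Every remaining demand $P$ to be checked is a live unit successor of a unit demand $E\in\{D,E_0,E_1\}$, where $E$ is either live or the reserve of a record of $\calR$. Suppose that $S_P$ meets the coalition of an opened demand $A$. Then $A\to P$, so $A$ is unit by (I2) and Lemma~\ref{lem:unit}. By Lemma~\ref{lem:arc}(a), both $y_A$ and $y_E$ are within $2\eta$ of $y_P-\sqrt2\,e_P$. Hence $\norm{y_A-y_E}\le4\eta$.

If $E$ is live, this is impossible, since $\norm{f_E-y_A}\le r_E+4\eta\le\rho r_E$. If $E$ is the reserve of a record, let $P'$ be a live successor of its owner. Lemma~\ref{lem:chain}(c) gives $\norm{f_{P'}-y_A}\le a+38\eta\le\rho r_{P'}$. So $y_A$ serves $P'$, again a contradiction.
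\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We first observe that every demand opened in the round is free and spoils no record of $\calR$. For a reserve, this is (I3) and (I4). The other demands are free by Lemma~\ref{lem:free}. The demands $D$ and $D'$ are opened through (S2) or (S3) only when (S1) fails, and $E_1$ is opened only when (O2) fails. So they spoil no record either.

Next, consider the two rules that open a pair. By Lemmas~\ref{lem:unit} and~\ref{lem:start}, Theorem~\ref{thm:geom}(i) applies whenever a thin demand spoils $\Gamma^*$ or a record of $\calR$. Under (O2), it shows that $E_1$ and $Z$ face each other. Under (O4), it shows that $E_2$ and $Z$ face each other, whichever of the two conditions holds. Apply Theorem~\ref{thm:geom}(ii) with $(F,E)=(E_0,E_1)$ and $(F,E)=(E_1,E_2)$, respectively. All live successors of $F$ and $Z$ are unit, so we obtain
\begin{equation}\label{eq:pair}
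S_F\cap S_Z=\emptyset,\quad\text{and neither $F$ nor $Z$ has a live successor after the round.}
\end{equation}

We now verify the invariants for the state after the round, discarding records whose owners no longer have a live successor.

\emph{(I1).} The newly opened demands are free. If there are two, they are disjoint by~\eqref{eq:pair}.

\emph{(I2).} An older demand keeps its record for as long as it has a live successor. A demand opened by (S2), (O1), or (O3) has no live successor by the condition of the rule. Rules (O2) and (O4) are covered by~\eqref{eq:pair}, and (O5) creates a record.

\emph{(I3).} Suppose that an old record survives and its reserve meets the coalition of a newly opened demand $E$. Its owner has a successor that is still live, and hence not served by $y_E$. Then $E$ spoiled the record, which we have excluded. For the record $\Gamma^*$ created by (O5), the reserve $E_2$ was free by Lemma~\ref{lem:free}, and $S_{E_2}\cap S_{E_0}=\emptyset$ by Lemma~\ref{lem:chain}(c).

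\emph{(I4).} Since the set of live demands shrinks, no new spoiling arises among old records. Rule (O5) is used only if (O4) fails. In that case $E_2$ spoils no old record and no old reserve spoils $\Gamma^*$. By Lemma~\ref{lem:chain}(c), $E_2$ does not spoil $\Gamma^*$ either.

\emph{(I5).} This persists for old records. For $\Gamma^*$, the upper bounds come from Lemma~\ref{lem:start}. The demands $E_1$ and $E_2$ were live, so their radii are at least $t$, and $E_1$ has minimum radius among the live successors of $E_0$.

Each round opens at least one demand. By (I1), there are at most $n/q<k+1$ rounds, and the algorithm stops only when no demand is live.
\end{proof}

\section{Improved Proportionality}
\label{sec:main}

In this section, we prove Theorems~\ref{thm:euclid} and~\ref{thm:convex}. It remains to supply a straightness modulus and to implement the algorithm without listing all demands.

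\begin{lemma}\label{lem:modulus}
In a Euclidean space, $s(\gamma)=\gamma^2/10$ is a straightness modulus. In a uniformly convex space $V$, the function $s(\gamma)=\min\{\gamma,\Delta_V(\gamma)/2\}$ is one, where
\[ \Delta_V(\gamma)=\inf\big\{1-\tfrac12\norm{u+v}\ :\ \norm{u}=\norm{v}=1,\ \norm{u-v}\ge\gamma\big\}>0 \]
is the modulus of convexity.
\end{lemma}
\begin{proof}
Write $x=\alpha u$ and $z=\beta v$ with $u,v$ of norm $1$ and $0.4\le\alpha\le\beta$. Let $\sigma$ be their defect. In a Euclidean space,
\[ \alpha\beta\norm{u-v}^2=(\alpha+\beta)^2-\norm{x+z}^2\le2(\alpha+\beta)\sigma, \]
so $\norm{u-v}^2\le10\sigma$. In $V$, we have $\norm{x+z}\le\alpha\norm{u+v}+\beta-\alpha$. If $\norm{u-v}>\gamma$, this gives $\sigma\ge2\alpha\Delta_V(\gamma)>s(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:search}
Given $Y\subseteq\calM$ and $T\subseteq\calN$, consider the demands that no point of $Y$ serves and whose coalition meets $T$. With polynomially many operations, one can find such a demand of minimum radius or decide that none exists.
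\end{lemma}
\begin{proof}
For each $y\in\calM$, call an agent $i$ eligible if $\rho\norm{i-y}<\norm{i-x}$ for all $x\in Y$. The relevant coalitions for $y$ are exactly the sets of $q$ eligible agents that meet $T$. If one exists, the smallest radius is attained by taking the eligible agent of $T$ nearest to $y$, together with the $q-1$ nearest other eligible agents. Return the best demand over all $y$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:euclid} and~\ref{thm:convex}]
Run Algorithm~\ref{algo:reserve} with the modulus of Lemma~\ref{lem:modulus}. In the Euclidean case, \eqref{eq:params} gives $\eps=10^{-42}$. By Theorem~\ref{thm:algo}, the output $X$ has at most $\lfloor n/q\rfloor\le k$ centers, and every demand is served by one of them. Any set $S$ of more than $n/(k+1)$ agents contains a subset of size $q$. So for every $y\in\calM$, some $i\in S$ and $x\in X$ satisfy $\norm{i-x}\le\rho\norm{i-y}$.

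For the running time, let $X$ be the current set of centers. Each step of the algorithm is an application of Lemma~\ref{lem:search}.
\begin{itemize}
\item To find $D$, use $(Y,T)=(X,\calN)$.
\item To compute $\nxt(E)$, use $(X\cup\{y_E\},S_E)$.
\item To test whether $E$ spoils $(Q,A,B,R)$, check that $S_E\cap S_R\neq\emptyset$ and use $(X\cup\{y_A,y_E\},S_A)$.
\end{itemize}
There are at most $n$ rounds and at most $n$ records. For Euclidean instances with rational coordinates, every comparison becomes a comparison in $\mathbb{Q}(\sqrt2)$ after squaring, so it can be done exactly in polynomial time.

Finally, $\ell_p$ is uniformly convex for $1<p<\infty$ by Clarkson's theorem~\cite{clarkson36}, and it contains $\ell_p^d$ isometrically for every $d$.
\end{proof}

\section{Lower Bound in the Plane}
\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}. The lower bound of $2$ in~\cite{chen19} uses three agents and three candidates with the distances $1,2,4$ arranged cyclically. We use the same pattern with the distances $1,\varphi,\varphi^2$, where $\varphi=(1+\sqrt5)/2$.

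Let $p_0,p_1,p_2$ be the vertices of an equilateral triangle, with indices taken modulo $3$. On the shorter arc of its circumcircle between $p_0$ and $p_1$, choose $x_0$ with $\norm{x_0-p_1}=\varphi\norm{x_0-p_0}$. Scale so that $\norm{x_0-p_0}=1$. By Ptolemy's theorem, $\norm{x_0-p_2}=1+\varphi=\varphi^2$. Let $x_1,x_2$ be the images of $x_0$ under the rotations of the triangle, so that
\[ \norm{x_m-p_{m+j}}=\varphi^j\qquad\text{for all } m \text{ and } j\in\{0,1,2\}. \]

The instance consists of two copies of this configuration at distance at least $100$ from each other. The points $p_m$ are the agents, the points $x_m$ are the candidates, and $k=3$. Thus $n/k=2$.

Any solution opens at most one center in one of the copies. Choose $m$ so that no candidate of that copy other than $x_m$ is open. The agents $p_{m+1}$ and $p_{m+2}$ are at distance at least $\varphi$ and $\varphi^2$ from the solution, while their distances to $x_{m+1}$ are $1$ and $\varphi$. Hence the solution is not $\rho$-proportional for any $\rho<\varphi$. \qed

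\section{Conclusion}

For Euclidean instances with arbitrary candidate sets, the optimal proportionality factor is at least $(1+\sqrt5)/2$ and strictly less than $1+\sqrt2$. Our argument relies on chains being almost perfectly straight, so a substantially smaller upper bound will probably need a way to handle chains that branch.

Whether $1+\sqrt2$ can be improved in general metrics remains open. There, the successors of one demand may require many different reserves, and these reserves may compete for the same agents. The norms $\ell_1$ and $\ell_\infty$ are not uniformly convex and are also outside the scope of our proof. In unbounded dimension, the $\ell_\infty$ case is equivalent to the general one.

\appendix

\section{Parameter Setting}

For Euclidean spaces, substituting $s(\gamma)=\gamma^2/10$ into~\eqref{eq:params} gives
\[ \theta=10^{-2},\quad\eta=10^{-7},\quad\delta=10^{-17},\quad\eta_0=10^{-19},\quad\delta_0=10^{-41},\quad\eps=10^{-42}. \]
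For any straightness modulus, $s(\gamma)\le\gamma$ implies that each of $\eta,\delta,\eta_0,\delta_0$ is at most $1/100$ of the preceding parameter. Together with~\eqref{eq:params}, this yields the relations used in the proofs.
\begin{enumerate}
\item Lemmas~\ref{lem:arc} and~\ref{lem:chain} use $\eta\le10^{-4}$, $10\eps\le\delta\le\eta/100$, and $7\delta\le s(\eta)$. The same relations hold for $(\delta_0,\eta_0)$.
\item Theorem~\ref{thm:geom} uses $\eps+\lambda\delta\le\eta$, $\;3\delta+72\eta\le s(\theta)$, and $72\eta\le\theta$.
\item Lemma~\ref{lem:unit} uses $\kappa^3(1+\delta/2)\le1+\delta$.
\item Lemma~\ref{lem:start} uses $\kappa^3\le1+\delta_0$, $\;\eps+(\lambda+1)\delta_0\le\eta_0$, and $(1+\delta_0)\kappa\le(1-35\eta_0)(1+50\eta_0)$.
\end{enumerate}

\end{document}
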